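# The optimal curvature bound for classifying spaces of Brieskorn lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Sevenheck proved that the horizontal holomorphic sectional curvature of a classifying space of Brieskorn lattices is bounded above by an unspecified negative constant. We determine the best constant for every spectrum. It is $-2/\sum_k k(\mu-a_k)$, where $a_k$ is the largest number of spectral numbers covered by $k$ half-open unit intervals. This is the exact supremum for each individual classifying space in which no two spectral numbers differ by exactly $1$, and for the classifying space of every plane curve singularity. Sharpness comes from an existence theorem for TERP-structures with prescribed spectrum, pole part and rate of degeneration.

## 1. Introduction

Let $D=\check D_{BL}$ be the classifying space attached to a mixed regular singular TERP-structure of weight $w$ and rank $\mu$ [He99, HS08]. Its members share a real spectrum
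$$\alpha=(\alpha_1\le\dots\le\alpha_\mu),\qquad \alpha_i+\alpha_{\mu+1-i}=w.$$
We assume $\alpha_\mu-\alpha_1\ge1$, since otherwise $D$ is a point.

Let $h$ be the hermitian metric of [HS08] on the pure polarized part $D^{pp}$, and let $\kappa$ be its holomorphic sectional curvature. With the normalization of [HS08], a metric $\rho|dt|^2$ on a curve has curvature $-\rho^{-1}\partial_t\partial_{\bar t}\log\rho$.

### Known results

Hertling and Sevenheck [HS08, Theorem 4.1] proved that $\kappa$ is bounded above by a negative number on horizontal vectors. We may therefore define $K(D)>0$ by
$$\sup\{\kappa(\xi):\xi\ne0\text{ horizontal}\}=-2/K(D).$$
Their bound comes from a compactness argument. The sequel [HS10] constructs a complete partial compactification of $D^{pp}$.

Using work of Ness and Schmid–Vilonen, Li [Li] gave a sharp commutator inequality for nilpotent matrices of given Jordan type. She deduced the optimal horizontal curvature bound for classical period domains; see also [BCGT]. Inserted into the computation of [HS08], her inequality gives an explicit bound in terms of the Jordan type of a tangent vector. In particular it gives $\kappa\le-12/(\mu(\mu^2-1))$.

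These results do not determine $K(D)$. A period domain is homogeneous, and its extremal curves are $SL_2$-orbits. The space $D^{pp}$ is not homogeneous. Moreover, [HS08] discards a second fundamental form, so its curvature formula is only an inequality.

### New results

Let $a_k$ be the largest number of spectral numbers, counted with multiplicity, in a union of $k$ intervals of the form $[c,c+1)$. Put
$$K(\alpha)=\sum_{k\ge1}k\,(\mu-a_k).$$

For $H\in D$, the space $E=H/zH$ carries the symmetric form $[z^{-w}P]$, the filtration $V^\bullet$, and the pole part $U=[z^2\nabla_z]$. The endomorphism $U$ is symmetric and satisfies $UV^b\subset V^{b+1}$. The *type* of such an endomorphism is the collection of ranks of the maps
$$U^k:\operatorname{Gr}_V^b\to\operatorname{Gr}_V^{b+k}.$$
The type of $U$ is constant on $D$ and records the Jordan blocks of the monodromy (Section 2). We call it *maximal* if each of these ranks equals $\min_{0\le j\le k}\dim\operatorname{Gr}_V^{b+j}$.

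**Theorem A.**

1. For every $D$ with spectrum $\alpha$, we have $\kappa\le-2/K(\alpha)$ on horizontal vectors. Every horizontal holomorphic map $\varphi$ from the unit disc to $D^{pp}$ satisfies
$$\varphi^*h\le K(\alpha)\,\frac{|dt|^2}{(1-|t|^2)^2}.$$
2. Both constants are optimal for every spectrum. More precisely, every symmetric real tuple $\alpha$ as above is the spectrum of a classifying space of maximal type, and both constants are optimal on every such space. In particular, they are optimal on every $D$ in which no two spectral numbers differ by exactly $1$.
3. If $\alpha_\mu-\alpha_1<2$, as for plane curve singularities, then $\max\kappa=-2/(\mu-a_1)$ on $D^{pp}$, whatever the type.

To treat the other types we fix a linear model. Give $\mathbb C^\mu$ the bilinear form $x^Ty$ and the standard hermitian metric. Choose a unitary basis $u_i$ with $\bar u_i=u_{\mu+1-i}$, and put
$$V^b=\operatorname{span}\{u_i:\alpha_i\ge b\},\qquad W=\{A=A^T: AV^b\subset V^{b+1}\text{ for all }b\}.$$
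For a nilpotent matrix $A$ with Jordan blocks of sizes $l_j$, put
$$K(A)=\sum_{k\ge1}k\operatorname{rank}A^k=\tfrac16\sum_j l_j(l_j^2-1).$$
Let $W(D)\subset W$ consist of the matrices having the type of $D$. Define
$$K_-=\max_{A\in W(D)}K(A),\qquad K_+=\max\{K(\Delta):\Delta\in W\text{ commutes with some }A\in W(D)\}.$$
The *Euler field* on $D$ is the horizontal vector field generating the rescalings $H\mapsto\pi_r^*H$, where $\pi_r(z)=rz$.

**Theorem B.** Every classifying space satisfies $K_-\le K(D)\le K_+\le K(\alpha)$. If $K_->0$, the supremum of $\kappa$ over the nonzero values of the Euler field is exactly $-2/K_-$.

The main step is the following existence theorem.

**Theorem C.** For every $\alpha$ and every nonzero $A\in W$ there is a mixed regular singular TERP-structure $H$ of weight $w$ with the following properties.

1. There is an isomorphism $(E,V^\bullet,U)\cong(\mathbb C^\mu,V^\bullet,A)$ preserving the bilinear forms. In particular, $H$ has spectrum $\alpha$.
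2. $\pi_r^*H$ is pure polarized for $0<|r|<1$.
3. As $|r|\to1$, the pole part of $\pi_r^*H$ has squared norm $\dfrac{K(A)+o(1)}{4\log^2|r|}$.

The upper bounds are the easier half: they follow from [HS08], Li's inequality and a rank count. The main contribution is Theorem C and the resulting exact values. When $\alpha_\mu-\alpha_1\ge2$ and $K_-<K_+$, we obtain only the two-sided estimate for the individual number $K(D)$.

## 2. Background

We write $\|A\|^2=\operatorname{tr}AA^*$. We use the following published results.

**(F1)** [HS08, Section 3 and the proof of Theorem 4.1.] The Kodaira–Spencer map $\xi\mapsto z^{-1}\Delta$ identifies the horizontal vectors at $H$ with the symmetric $\Delta\in\operatorname{End}E$ satisfying $\Delta V^b\subset V^{b+1}$ and $[U,\Delta]=0$. If $H$ is pure polarized, then in the twistor metric on $E$,
$$h(\xi,\xi)=\|\Delta\|^2,\qquad \kappa(\xi)\le-\|[\Delta,\Delta^*]\|^2/\|\Delta\|^4.$$

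**(F2)** [He03, Theorem 7.20; HS07, Theorem 6.6.] A regular singular TERP-structure $H$ is mixed if and only if $\pi_r^*H$ is pure polarized for all sufficiently small $|r|>0$.

**(F3)** [He99; HS07, Lemma 5.1; HS08, Section 2.] The flat bundle on $\mathbb C^*$, with its real structure and pairing, is equivalent to the topological data $(H^\infty_{\mathbb R},M_s,N,S,w)$. The space $D$ consists of the regular singular TERP-structures with these data whose Hodge filtration $\widetilde F$ lies in a fixed orbit of $G_{\mathbb C}=\operatorname{Aut}(H^\infty,M_s,N,S)$. This orbit contains every $M_s$-invariant polarized mixed Hodge filtration whose primitive parts have the prescribed Hodge numbers on each eigenspace of $M_s$.

We also use two standard facts. Holomorphic sectional curvature does not increase on passing to a complex submanifold. By Ahlfors' lemma, a pseudometric $\rho|dt|^2$ of curvature at most $-2/K$ satisfies $\rho\le K(1-|t|^2)^{-2}$ on the disc, and $\rho\le K/(2\operatorname{Re}t)^2$ on the right half-plane.

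On $E$ we have $(V^b)^\perp=V^{>w-b}$. Splitting this self-dual filtration identifies $E$, with its form and filtration, with the linear model. Thus $U$ and $\Delta$ may be regarded as elements of $W$ when computing ranks.

By the definition of the untwisted filtration $F$, we have
$$\operatorname{Gr}_V^bE=\operatorname{Gr}_F^{\lfloor w-b\rfloor}H^\infty_{e^{-2\pi ib}}.$$
The operator $z\nabla_z$ acts on elementary sections of order $b$ as $b-N/2\pi i$. Hence $\operatorname{Gr}U$ is induced by $-N/2\pi i$. The filtrations $F$ and $\widetilde F$ differ by an automorphism commuting with $N$ and $M_s$. So by (F3) the type is constant on $D$.

**Lemma 1.** A mixed regular singular TERP-structure with the weight, spectrum and type of $D$ is isomorphic to a member of $D$.

*Proof.* Spectrum and type determine the decomposition of $(\operatorname{Gr}_{\widetilde F}H^\infty_\lambda,N)$ into graded Jordan strings. By Deligne's splitting and the Lefschetz decomposition, the number of strings of length $l+1$ starting in degree $p$ is the $p$-th Hodge number of the $\lambda$-eigenspace of the $l$-th primitive part. These Hodge numbers therefore agree with those of the reference structure of $D$.

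Choosing orthonormal eigenbases of the Hodge components, compatibly with conjugation, shows that the primitive parts are isomorphic as polarized real Hodge structures with automorphism.

Complete $N$ to an $\mathfrak{sl}_2$-triple in the Lie algebra of the reductive group $\operatorname{Aut}(H^\infty_{\mathbb R},M_s,S)$. The isotypic decomposition shows that $(H^\infty_{\mathbb R},M_s,N,S)$ is determined by the primitive parts with their forms and automorphisms. So the topological data are isomorphic, and (F3) applies. ∎

**Euler orbits.** For $H\in D$ and $t\in\mathbb C$, parallel transport identifies $\pi_{e^{-t}}^*H$ with the lattice
$$\varphi_H(t)=\exp(-t\,z\nabla_z)H$$
in the original flat bundle. Its Hodge filtration is $e^{tN/2\pi i}\widetilde F$, and $e^{tN/2\pi i}\in G_{\mathbb C}$. Thus $\varphi_H$ is a holomorphic curve in $D$. Differentiating in $t$ shows that it is horizontal, with $\Delta=-U$ at each of its points.

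## 3. Linear algebra

Part 1 of the next lemma is the inequality in [Li, Section 2]. Part 2 is classical. We include short proofs.

**Lemma 2.** Let $A\neq0$ be nilpotent.

1. $\|[A,A^*]\|^2\ge2\|A\|^4/K(A)$.
2. If $A$ is symmetric, there is $g_0\in O(\mu,\mathbb C)$ such that $X=g_0Ag_0^{-1}$ and $Y=\frac12[X,X^*]$ satisfy $[Y,X]=X$ and $\|X\|^2=K(A)$.

*Proof.* 1. Give the vectors of each Jordan string of length $l$ the weights $-\frac{l-1}2,\dots,\frac{l-1}2$, so that $A$ raises weights by one. Split the associated decreasing filtration orthogonally, and let $Z$ be the hermitian operator acting on each piece by its weight. Then $\|Z\|^2=K(A)/2$, and $A$ has only components of $\operatorname{ad}Z$-degree at least $1$. Hence
$$\operatorname{tr}(Z[A,A^*])=\langle[Z,A],A\rangle\ge\|A\|^2.$$
Now apply the Cauchy–Schwarz inequality.

2. For a block of size $l$, take a unitary basis $x_1,\dots,x_l$ with $\bar x_j=x_{l+1-j}$, and put $Xx_j=\sqrt{j(l-j)}\,x_{j+1}$. The direct sum of these blocks is symmetric, satisfies the two identities, and equals $TAT^{-1}$ for some $T$. Since $A$ and $X$ are symmetric, $T^TT$ commutes with $A$. Take $g_0=T(T^TT)^{-1/2}$, with the square root a polynomial in $T^TT$. ∎

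Without the symmetry condition, the next lemma is a case of results of Gerstenhaber, Gansner and Saks on generic Jordan types; see [BF, Section 6]. We use total positivity to show that imposing symmetry does not lower the ranks.

**Lemma 3.** Every $A\in W$ satisfies $\operatorname{rank}A^k\le\mu-a_k$. On a nonempty Zariski open subset of $W$, equality holds for all $k$ and the type is maximal. In particular, $\max_{A\in W}K(A)=K(\alpha)$.

*Proof. Upper bound.* Choose intervals $[c_j,c_j+1)$, $1\le j\le k$, covering $a_k$ spectral numbers. By pushing overlapping intervals to the right we may assume $c_{j+1}\ge c_j+1$. For $j<k$,
$$\dim A^{k-j+1}V^{c_j}\le\dim(V^{c_j+1}/V^{c_{j+1}})+\dim A^{k-j}V^{c_{j+1}}.$$
Therefore
$$\operatorname{rank}A^k\le\operatorname{codim}V^{c_1}+\sum_{j<k}\dim(V^{c_j+1}/V^{c_{j+1}})+\dim V^{c_k+1}=\mu-a_k.$$

*Equality.* For $i\le\mu$, let $\nu(i)$ be the least $j$ with $\alpha_j\ge\alpha_i+1$, or $\mu+1$ if there is none. Put $\nu(i)=i$ for $i>\mu$. For small $\eta>0$ define
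$$Au_i=\sum_{\nu(i)\le j\le\mu}\eta^{(j-i)^2}u_j .$$
The coefficients are invariant under $(i,j)\mapsto(\mu+1-j,\mu+1-i)$, so $A\in W$.

Consider a minor of $A$ in the basis $u_i$, with columns $i_1<\dots<i_r$ and rows $j_1<\dots<j_r$. If $j_m<\nu(i_m)$ for some $m$, it contains a zero block of size $m\times(r-m+1)$ and vanishes. Otherwise its diagonal term is nonzero. By the rearrangement inequality, this is the unique term of lowest order in $\eta$, so the minor is positive for small $\eta$.

Thus no cancellation occurs in the Cauchy–Binet formula. It follows that $\operatorname{rank}A^k\ge r$ whenever there are indices $i(l,m)\in\{1,\dots,\mu\}$, for $0\le l\le k$ and $1\le m\le r$, which increase strictly in $m$ and satisfy $i(l,m)\ge\nu(i(l-1,m))$.

Let $r=\mu-a_k>0$. Put $i(0,m)=m$ and
$$i(l,m)=\max\{\,i(l,m-1)+1,\ \nu(i(l-1,m))\,\},$$
omitting the first entry when $m=1$. Tracing back the maxima, we reach $i(k,r)$ from $1$ by $r-1$ steps $i\mapsto i+1$ and $k$ steps $i\mapsto\nu(i)$. The index sets $[i,\nu(i))$ of the latter steps are disjoint, and the spectral numbers of each lie in one half-open unit interval. Hence
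$$i(k,r)\le1+(r-1)+a_k=\mu.$$
All the other indices are at most $i(k,r)$, so $\operatorname{rank}A^k=\mu-a_k$.

*Maximal type.* Let $d(b)$ be the multiplicity of $b$ in $\alpha$. Choose bases $x_{b,j}$, $1\le j\le d(b)$, of the spaces $\operatorname{span}\{u_i:\alpha_i=b\}$ such that $x_{b,j}^Tx_{w-b,j'}=\delta_{jj'}$. Send $x_{b,j}$ to $x_{b+1,j}$ if that vector exists, and to $0$ otherwise. This defines an element of $W$ of maximal type.

Both conditions are therefore nonempty and Zariski open in the vector space $W$, and so is their intersection. ∎

## 4. A boundary value problem for the radial $tt^*$ equation

Fix $0\ne A\in W$, and put
$$\mathfrak m=\{m:m^*=m=-m^T\}.$$
Define $\Lambda\in\mathfrak m$ by $\Lambda u_i=(\alpha_i-\frac w2)u_i$. Then $A=\sum_{d\ge1}A_d$ with $[\Lambda,A_d]=dA_d$, a finite sum over real $d$.

**Proposition 4.** There is a smooth map $g:(0,\infty)\to O(\mu,\mathbb C)$ such that $B=-g'g^{-1}$ lies in $\mathfrak m$ and, with $U=e^sgAg^{-1}$,
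$$U'=U-[B,U],\qquad B'=-2[U,U^*].\tag{1}$$
Moreover,
$$4s^2\|U(s)\|^2\le K(A),\qquad\lim_{s\to0}4s^2\|U(s)\|^2=K(A),\tag{2}$$
$$|g(s)x|=e^{o(s)}\,|e^{-s\Lambda}x|\quad\text{as }s\to\infty,\text{ for }x\ne0.\tag{3}$$

The system (1) resembles Nahm's equations. We treat it as the motion of a particle in a symmetric space, an idea of Donaldson [Do] that was used on a half-line by Kronheimer [Kr]. Related existence results for harmonic metrics on generically regular nilpotent Higgs bundles are in [DL].

*Proof.* **Step 1: a convex potential.** Let $\mathcal M=\{g^*g:g\in O(\mu,\mathbb C)\}=\exp\mathfrak m$, with the metric $\operatorname{tr}(p^{-1}dp)^2$. It is complete, simply connected and nonpositively curved. At $p=g^*g$, the map $m\mapsto g^*mg$ is an isometry from $\mathfrak m$ to the tangent space. The geodesics through $p$ are $v\mapsto g^*e^{vm}g$.

Put $f(g^*g)=\|gAg^{-1}\|^2$. Along such a geodesic, $f$ equals $\|e^{v\operatorname{ad}m/2}(gAg^{-1})\|^2$, a sum of exponentials with nonnegative coefficients. So $f$ is convex. Its gradient corresponds to $[gAg^{-1},(gAg^{-1})^*]$, which lies in $\mathfrak m$ because $gAg^{-1}$ is symmetric.

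Every smooth path $p(s)$ has a lift $g(s)$ with $B=-g'g^{-1}\in\mathfrak m$, obtained by solving $g'=\frac12gp^{-1}p'$. For such a lift the frame $m\mapsto g^*mg$ is parallel. In this frame the velocity is $-2B$ and the acceleration is $-2B'$. The first equation of (1) holds automatically, and the second is equivalent to
$$\nabla_sp'=4e^{2s}\operatorname{grad}f(p).\tag{4}$$

**Step 2: an approximate solution.** Take $g_0,X,Y$ from Lemma 2, and note that $Y\in\mathfrak m$. For $s\le1$ use the lift $(2se^s)^{-Y}g_0$. It gives
$$U=\frac X{2s},\qquad B=\Big(1+\frac1s\Big)Y,$$
which solves (1) exactly. For $s\ge2$ use the lift $(se^s)^{-\Lambda}$. It gives
$$U=\sum_{d\ge1}e^{(1-d)s}s^{-d}A_d=O(s^{-1}),\qquad B=\Big(1+\frac1s\Big)\Lambda.$$
Join the two resulting paths in $\mathcal M$ to a smooth path $q(s)$. The error
$$\epsilon(s)=|\nabla_sq'-4e^{2s}\operatorname{grad}f(q)|$$
is continuous, vanishes for $s\le1$, and is $O(s^{-2})$ at infinity. Hence
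$$\delta(s)=\int_0^\infty\min(s,v)\,\epsilon(v)\,dv$$
is finite and nonnegative, with $\delta''=-\epsilon$. We have $\delta=O(s)$ at $0$. By dominated convergence, $\delta=o(s)$ at infinity.

**Step 3: an exact solution.** For $j\ge3$, minimize
$$\int_{1/j}^j\Big(\tfrac12|p'|^2+4e^{2s}f(p)\Big)ds$$
among paths agreeing with $q$ at the endpoints. Since $f\ge0$ and $\mathcal M$ is complete, the direct method gives a smooth minimizer $p_j$. It solves (4).

Let $\ell(s)=\operatorname{dist}(p_j(s),q(s))$. Where $\ell>0$, let $c$ be the unit speed geodesic from $q(s)$ to $p_j(s)$. Convexity of the distance on $\mathcal M\times\mathcal M$, and then convexity of $f$, give
$$\ell''\ge\langle\nabla_sp_j',c'(\ell)\rangle-\langle\nabla_sq',c'(0)\rangle\ge4e^{2s}\big((f\circ c)'(\ell)-(f\circ c)'(0)\big)-\epsilon\ge-\epsilon.$$
So $\ell-\delta$ is convex wherever it is positive. It is nonpositive at the endpoints, and therefore $\ell\le\delta$.

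On a fixed compact interval, the $p_j$ thus stay in a compact set and have bounded accelerations. Their restrictions are minimizers, so comparison with geodesics bounds their energies. Their velocities are then bounded too. A diagonal subsequence converges locally in $C^1$ to a solution $p$ of (4) on $(0,\infty)$ with $\operatorname{dist}(p,q)\le\delta$. Let $g$ be a lift of $p$ as in Step 1.

**Step 4: the estimates.** The distance bound gives
$$e^{-\delta}q\le p\le e^\delta q,\qquad e^{-2\delta}f(q)\le f(p)\le e^{2\delta}f(q).$$
These imply (3) and the limit in (2).

Finally, put $\rho=\|U\|^2>0$. The operator $1-\operatorname{ad}B$ is self-adjoint, so (1) gives
$$\rho'=2\langle U',U\rangle,\qquad\rho''=4\|U'\|^2+4\|[U,U^*]\|^2.$$
By Cauchy–Schwarz and Lemma 2, $(\log\rho)''\ge8\rho/K(A)$. Thus $\rho(\operatorname{Re}t)|dt|^2$ has curvature at most $-2/K(A)$ on the right half-plane. Ahlfors' lemma gives the inequality in (2). ∎

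## 5. Proof of Theorem C

Take $g,U,B$ from Proposition 4.

**Step 1: a family of pure polarized TERP-structures.** Put
$$\Phi=z^{-1}U+B-zU^*,\qquad\Psi=z^{-1}U+zU^*.$$
On the trivial bundle of rank $\mu$ over $(0,\infty)\times\mathbb C$ define
$$z\nabla_z=z\partial_z+\tfrac w2+\Phi,\qquad\nabla_s=\partial_s-\Psi.$$
Flatness means $\partial_s\Phi+z\partial_z\Psi=[\Psi,\Phi]$. The coefficients of $z^{-1}$ and $z^0$ in this identity are the two equations (1). The coefficient of $z$ is the adjoint of the first. So the connection is flat.

For $x$ in the fibre over $z$ and $y$ in the fibre over $-z$, put $P(x,y)=z^wx^Ty$. This pairing is $(-1)^w$-symmetric. It is flat because $\Phi(z)^T=-\Phi(-z)$ and $\Psi(z)^T=-\Psi(-z)$.

On $|z|=1$ the matrices $i\Phi$ and $\Psi$ are real. Hence the antilinear involution $x\mapsto z^{-w}\bar x$ is flat there, and it extends to a flat real structure for $z\neq0$. On real vectors $\bar P=(-1)^wP$, so $P$ takes values in $i^w\mathbb R$.

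For each $s$ we obtain a TERP-structure $H_s$ of weight $w$, with pole part $U(s)$. Its twistor involution is $(\tau x)(z)=\overline{x(1/\bar z)}$. The standard constant sections therefore trivialize the twistor and are orthonormal. So $H_s$ is pure polarized.

**Step 2: the family is an Euler orbit.** The operator
$$\nabla_s+z\nabla_z=\partial_s+z\partial_z+\tfrac w2+B-2zU^*\tag{5}$$
has no pole at $z=0$. Put $r=e^{1-s}$. Parallel transport from $(1,z)$ to $(s,z/r)$ along the flow of $\partial_s+z\partial_z$ is holomorphic and invertible also at $z=0$. It gives an isomorphism
$$\pi_r^*H_1\cong H_s.\tag{6}$$
Pulling back by a rotation only multiplies $U$ by a number of modulus one. It changes neither pure polarization nor $\|U\|$.

Under (6), a section $\sigma$ of $H_1$ over $|z|\le r$ corresponds to a holomorphic function $\sigma_s$ on $|z|\le1$ with values in $\mathbb C^\mu$. Setting $z=0$ in (5) and using $g'=-Bg$ gives
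$$\sigma_s(0)=r^{w/2}g(s)g(1)^{-1}\sigma(0).\tag{7}$$

**Step 3: regularity and monodromy.** For a vector $x$ of $H_1$ over $z\ne0$, let $|x|_\nabla$ be the norm of its radial parallel transport to the unit circle.

Let $s\ge2$ and $|z|=r$. By flatness, the transport from $(1,z)$ to $(s,z/r)$ equals radial transport to $(1,z/r)$ followed by transport in the $s$-direction. By (2), $\|\Psi\|=O(1/s)$ on the unit circle. The second transport and its inverse are therefore bounded by a power of $s$. Hence, uniformly in $\sigma$ and in $|z|=r$,
$$|\sigma_s(z/r)|=s^{O(1)}\,|\sigma(z)|_\nabla.\tag{8}$$
Here $s^{O(1)}$ denotes a factor between $s^{-C}$ and $s^C$, for a constant $C$.

By (1) and (2), $B'=O(s^{-2})$. So the coefficients in (5) are bounded for $s\ge1$ and $|z|\le1$, and $|\sigma_s(z/r)|\le e^{Cs}|\sigma(z)|$. With (8), this shows that holomorphic germs of $H_1$ have moderate growth relative to flat sections. Thus $H_1$ is regular singular.

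The monodromy of $H_1$ is conjugate to that of $H_s$. The latter is computed on the unit circle from
$$dx/d\theta=-i(\tfrac w2+\Phi)x.$$
The hermitian part of this coefficient has norm at most $2\|U(s)\|$, which tends to $0$ as $s\to\infty$. So all monodromy eigenvalues have modulus one, and the spectral numbers $\beta_1,\dots,\beta_\mu$ of $H_1$ are real.

**Step 4: the $V$-filtration.** Choose germs $v_i\in H_1\cap V^{\beta_i}$ inducing a basis of $\operatorname{Gr}_V(H_1/zH_1)$. They form a local basis of $H_1$. Their leading terms are $z^{\beta_i-N/2\pi i}f_i$, where the flat sections $f_i$ induce a basis of $\operatorname{Gr}_FH^\infty$ and hence form a basis of $H^\infty$. So for $|z|=r$ small, uniformly in the coefficients $c_i$,
$$\Big|\sum_ic_iv_i(z)\Big|_\nabla=s^{O(1)}\max_i|c_i|\,r^{\beta_i}.$$
For $\sigma=\sum c_i(z)v_i$, we combine this with (8) and obtain
$$\max_{|z|=1}|\sigma_s(z)|=s^{O(1)}\max_{|z|=r}\max_i|c_i(z)|\,r^{\beta_i}.\tag{9}$$

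Fix $y=\sum y_iv_i(0)\ne0$. Take the infimum in (9) over all sections $\sigma$ on $|z|\le r$ with $\sigma(0)=y$. By the maximum principle, the maximum on the left is smallest when $\sigma_s$ is constant. The maximum on the right is smallest when the $c_i$ are constant. Using (7) and then (3), we get
$$\max_i|y_i|\,r^{\beta_i}=s^{O(1)}r^{w/2}\,|g(s)g(1)^{-1}y|=e^{o(s)}\,\big|e^{-s(\Lambda+w/2)}g(1)^{-1}y\big|.$$
Comparing exponential rates as $s\to\infty$ gives
$$\min\{\beta_i:y_i\ne0\}=\min\{\alpha_i:u_i\text{ occurs in }g(1)^{-1}y\}.$$
So the orthogonal map $g(1)$ carries the model filtration onto the $V$-filtration of $H_1/zH_1$.

**Step 5: conclusion.** Put $H=\pi_e^*H_1$, where $e=\exp(1)$. Its pole part is $e^{-1}U(1)=g(1)Ag(1)^{-1}$, so Step 4 proves assertion 1. By (6), $\pi_{e^{-s}}^*H\cong H_s$ for all $s>0$. With rotation invariance this proves assertion 2, and (2) gives assertion 3. Finally, $H$ is mixed by (F2). ∎

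## 6. Proofs of Theorems A and B

### Theorem B

At any point of $D$ we have $U\in W(D)$, and a horizontal vector $\xi$ gives an element $\Delta\in W$ commuting with $U$. On $D^{pp}$, (F1) and Lemma 2 give
$$\kappa(\xi)\le-2/K(\Delta).$$
With Lemma 3 this proves $K(D)\le K_+\le K(\alpha)$. For the Euler field $\Delta=\pm U$, so $\kappa\le-2/K_-$ on its nonzero values.

If $K_-=0$ there is nothing more to prove. Otherwise choose $A\in W(D)$ with $K(A)=K_-$, and take $H$ from Theorem C. By Lemma 1 we may assume $H\in D$. The Euler orbit $\varphi_H$ immerses the right half-plane horizontally into $D^{pp}$, and
$$\varphi_H^*h=\rho(\operatorname{Re}t)\,|dt|^2,\qquad\lim_{s\to0}4s^2\rho(s)=K_-.\tag{10}$$
Suppose that $\kappa\le-2/K'$ on the Euler field, with $K'>0$. Then $\varphi_H^*h$ has curvature at most $-2/K'$, so Ahlfors' lemma gives $4s^2\rho(s)\le K'$. By (10), $K'\ge K_-$. Hence the supremum on the Euler field is $-2/K_-$, and $K(D)\ge K_-$. ∎

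### Theorem A, parts 1 and 2

Part 1 follows from Theorem B and Ahlfors' lemma.

For part 2, Lemma 3 provides $A\in W$ of maximal type with $K(A)=K(\alpha)$. The mixed TERP-structure given by Theorem C defines a classifying space with spectrum $\alpha$ and maximal type.

For any such space $D$ we have $A\in W(D)$, so $K_-=K(D)=K(\alpha)$. After a Cayley transform, (10) shows that the constant in the bound for $\varphi^*h$ is also optimal.

If no two spectral numbers differ by exactly $1$, then $\min_{0\le j\le k}\dim\operatorname{Gr}_V^{b+j}=0$ for all $b$ and all $k\ge1$. The type is then automatically maximal. ∎

### Theorem A, part 3

Assume $\alpha_\mu-\alpha_1<2$. Then $a_2=\mu$, so $K(\alpha)=\mu-a_1$. The product of any two elements of $W$ is zero, and all tangent vectors are horizontal [HS08, Section 3]. By part 1 it suffices to find a curve of curvature $-2/(\mu-a_1)$.

The space $D$ contains a mixed structure $H$ generated by elementary sections [He99, Theorem 5.6; HS08, Section 2]. Rescaling preserves this property, so by (F2) we may take $H$ pure polarized.

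Both $H$ and $\tau H$ are then graded by the order of elementary sections. Hence so is the space of global sections of the twistor. The involution $\tau$ exchanges the orders $b$ and $w-b$. The pairing $z^{-w}P$ is constant on global sections, so it pairs order $b$ only with order $w-b$. We may therefore identify the global sections with the hermitian linear model, with $u_i$ elementary of order $\alpha_i$.

By [HS08, Lemma 3.2], every nearby member of $D$ has a unique basis $(1+z^{-1}C)u_i$, and $C\in W$. At $H$, the differential of this map to $W$ is $\xi\mapsto\Delta$. It is bijective by (F1), since $[U,\Delta]=0$ is automatic. So $(1+z^{-1}C)H\in D$ for all small $C\in W$.

Put $m=a_1$. Define $Cu_i=u_{i+m}$ for $i\le\mu-m$, and $Cu_i=0$ otherwise. By the definition of $a_1$ we have $\alpha_{i+m}\ge\alpha_i+1$. The matrix $C$ is symmetric, so $C\in W$ and $C^2=0$.

For small $t$, the sections
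$$v_i=(1+tz^{-1}C+\bar tzC^*)u_i$$
form a basis of $(1+tz^{-1}C)H$ and are permuted by $\tau$. Their hermitian Gram matrix is the diagonal matrix $1-|t|^2(CC^*+C^*C)$. The endomorphism $\Delta$ of $\partial_t$ sends $v_i$ to $(1-|t|^2)^{-1}v_{i+m}$ for $i\le\mu-m$, and kills the other basis vectors. Since $v_i$ and $v_{i+m}$ have equal norms, the induced metric is
$$(\mu-a_1)\,\frac{|dt|^2}{(1-|t|^2)^2}.$$
Its curvature is $-2/(\mu-a_1)$. ∎

## 7. Consequences and examples

**A bound of order $1/\mu$.** Put $n=\lfloor\alpha_\mu-\alpha_1\rfloor$. The spectrum lies in $n+1$ disjoint half-open unit intervals, so $a_k\ge k\mu/(n+1)$ for $k\le n+1$. Hence $K(\alpha)\le\mu n(n+2)/6$. For an isolated hypersurface singularity in $m\ge2$ variables the spectrum lies in $(0,m)$. On horizontal vectors we therefore have
$$\kappa\le-\frac{12}{\mu(m^2-1)}.$$

**Brieskorn–Pham singularities.** If the exponents are pairwise coprime, the spectral numbers are distinct modulo $\mathbb Z$. So $K(D)=K(\alpha)$ in any number of variables. For $x^5+y^7$ we have $\mu=24$ and $a_1=21$, and the maximum of $\kappa$ on $D^{pp}$ is $-2/3$.

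**The classical constant does not carry over.** For Hodge numbers $(2,1,2)$, Li's optimal bound on the period domain is $-1/2$. The corresponding spectrum $(-1,-1,0,1,1)$ has $a_1=2$, $a_2=4$ and $K(\alpha)=5$. On the classifying space of maximal type the horizontal supremum is thus $-2/5$.

**Dependence on the monodromy.** Let $\alpha=(-\frac32,-\frac12,\frac12,\frac32)$. The elements of $W$ are
$$u_1\mapsto au_2+cu_3+du_4,\qquad u_2\mapsto bu_3+cu_4,\qquad u_3\mapsto au_4,\qquad u_4\mapsto0.$$
Two of them commute exactly when $ab'=a'b$. The type records which of $a$ and $b$ vanish. For the three types with $N\ne0$ we find $K_-=K_+$, so Theorem B gives the exact horizontal supremum.

| Type | $\operatorname{rank}N$ | $K_-=K_+$ | $\sup\kappa$ |
|---|---|---|---|
| $a=0,\ b\ne0$ | 1 | 2 | $-1$ |
| $a\ne0,\ b=0$ | 2 | 4 | $-1/2$ |
| $a\neq0,\ b\ne0$ | 3 | 10 | $-1/5$ |
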